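\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\R}{{\mathbb R}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\usc}{u^{\mathrm{sc}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{\bf A short proof that one far-field pattern determines
a convex penetrable polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let one time-harmonic acoustic wave be scattered by a penetrable obstacle
$D\subset\R^N$. Hu, Salo and Vesalainen showed that the far-field pattern
determines $D$ among convex polygons if $N=2$, and among rectangular boxes if
$N\geq3$, under H\"older or Sobolev conditions on the refractive index near the
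corners. We give a short proof that is the same in every dimension. It covers
all convex polytopes, and the index only needs to have a limit different from
the background value at each vertex. The local argument consists of
Plancherel's theorem, one weak limit and the orthogonality of spherical
harmonics. It also shows that such corners scatter every incident wave.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $N\geq2$ and fix a wavenumber $k>0$. By an incident wave we mean a solution
$\uin\not\equiv0$ of
\[
\Delta\uin+k^2\uin=0\quad\mbox{in}\quad\R^N,
\]
such as a plane wave or a Herglotz wave. The medium is described by a possibly
complex refractive index $q\in L^\infty(\R^N)$, which equals $1$ in the exterior
$D^e:=\R^N\setminus\overline D$ of a bounded obstacle $D$. The total field
$u=\uin+\usc\in H^2_{\mathrm{loc}}(\R^N)$ satisfies
\begin{equation}\label{eq:helm}
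\Delta u+k^2qu=0\quad\mbox{in}\quad\R^N,
\end{equation}
and its scattered part obeys the radiation condition
\begin{equation}\label{eq:rad}
r^{(N-1)/2}\left(\partial_r\usc-ik\usc\right)\rightarrow0
\quad\mbox{as}\quad r=|x|\rightarrow\infty,
\end{equation}
uniformly in $\hat x=x/|x|\in\s^{N-1}$. We take such a field as given; see
\cite[Chapter 8]{CK} for the direct problem. The \emph{far-field pattern}
$u^\infty$ is defined by the uniform expansion
\begin{equation}\label{eq:far}
\usc(x)=r^{-(N-1)/2}e^{ikr}\left(u^\infty(\hat x)+o(1)\right),
\quad r\rightarrow\infty.
\end{equation}

The question studied here is whether a single far-field pattern determines $D$
when $q$ is unknown. Elschner and Hu \cite{EH15} answered it positively for
convex polygons and polyhedra with a real-analytic index. Hu, Salo and
Vesalainen \cite{HSV} replaced analyticity by H\"older or Sobolev regularity
near the corners, for convex polygons in $\R^2$ and for boxes in $\R^N$. Their
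proof builds on the corner scattering results of \cite{BPS,PSV}. It needs
complex geometrical optics (CGO) solutions with sharp $L^p$ remainder bounds,
and a separate study of Laplace transforms of harmonic polynomials over sectors
and orthants.

Other proofs have appeared since. For $N=2,3$, Elschner and Hu \cite{EH18}
treated convex polygons and polyhedra with H\"older indices by solving boundary
value problems in weighted spaces on cones. For $N=2$, Sun and Yuan \cite{SY}
obtained a stability estimate from doubling inequalities and Laplace
transforms. Free boundary methods were brought to corner scattering in
\cite{CV,SS21}, and the work closest to ours is that of Salo and Shahgholian
\cite{SS25}, who deal with edges in any dimension. They bound the rescaled
scattered field by Calder\'on--Zygmund estimates and compactness, prove that its
limits are homogeneous by a monotonicity formula, classify the limits in the
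plane, and reach higher dimensions by Federer's dimension reduction. A short
treatment of the planar limit problem, in which Holmgren's theorem gives the
homogeneity, is contained in \cite[Section 4.3.1]{KSS}.

Our aim is to prove the theorems of \cite{HSV} by one elementary argument. A
\emph{convex polytope} is a nonempty bounded intersection of finitely many open
half-spaces. For two media $(D_j,q_j)$, $j=1,2$, we write
$u_j=\uin+\usc_j$ and $u_j^\infty$ for the total fields and far-field patterns
produced by the same incident wave.

\begin{thm}\label{thm:shape}
Let $D_1,D_2\subset\R^N$, $N\geq2$, be convex polytopes, and let
$q_j\in L^\infty(\R^N)$ equal $1$ in $D_j^e$. Suppose that at each vertex $O$ of
$D_j$ the function $q_j|_{D_j}$ has a limit $q_j(O)\neq1$. If
$u_1^\infty=u_2^\infty$ on $\s^{N-1}$ for one incident wave, then $D_1=D_2$.
\end{thm}

This contains Theorems 1.1 and 1.2 of \cite{HSV}. There the index is assumed to
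be, near each vertex and from the inside, of class $C^\alpha$ or of class
$H^{s,p}$ with $s>N/p$. In both cases it is continuous up to the vertex, in the
second case by Sobolev embedding. Point sources are also allowed; see
Remark~\ref{rem:source}.

By a \emph{corner} we mean a nonempty cone
\begin{equation}\label{eq:W}
W=\{x\in\R^N:\ \ell_1(x)>0,\dots,\ell_m(x)>0\}
\end{equation}
whose closure contains no line, the $\ell_j$ being real linear forms. Near a
vertex placed at the origin, every convex polytope coincides with a corner. The
next statement contains Theorems 1.3 and 1.4 of \cite{HSV}.

\begin{thm}\label{thm:corner}
Let $W\subset\R^N$, $N\geq2$, be a corner and let $q\in L^\infty(\R^N)$. Suppose
that $q-1$ has compact support in $\overline W$, and that $q|_W$ has a limit
$q(O)\neq1$ at the origin $O$. Then $u^\infty\not\equiv0$ for every incident
wave.
\end{thm}

We rescale at the vertex as in \cite{SS25}. The simplification lies in the two
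steps on either side of the rescaling. First, the bound needed to take a limit
comes directly from a Carleman inequality with linear weight. That inequality
is classical (see e.g.\ \cite{BU}), and in our setting it is one application of
Plancherel's theorem. Second, the limit is a polynomial inside the corner, and
it is divisible by $\ell_1^2\ell_2^2$. One integral over the sphere then shows
that it vanishes. This last device is due to Brelot and Choquet \cite{BC}, who
proved that a harmonic polynomial has no nonconstant nonnegative factor;
Render \cite{Ren} extended it to polyharmonic polynomials. We are not aware of
an earlier use of it in corner scattering. As a result we need no CGO
solutions, no $L^p$ or Schauder theory, no monotonicity formula, no dimension
reduction and no unique continuation theorem for nonsmooth potentials.

Section \ref{sec:proofs} contains the complete proofs, and
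Section~\ref{sec:remarks} comments on the hypotheses.

\section{Proofs in all dimensions}\label{sec:proofs}

We write $B_r=\{|x|<r\}$, $\chi_E$ for the characteristic function of $E$, and
$\|\cdot\|$ for the norm of $L^2(\R^N)$. The space of complex homogeneous
polynomials of degree $d$ is $\PP_d$, with $\PP_d=\{0\}$ for $d<0$. Two
classical facts about the equation $\Delta v+\lambda v=0$, with $\lambda$
constant, will be used. Its distributional solutions are real-analytic. If
$\lambda>0$ and $v$ is a solution outside a ball with
$\int_{|x|=r}|v|^2\,ds\rightarrow0$ as $r\rightarrow\infty$, then $v$ vanishes
outside that ball (Rellich's lemma \cite{Rel}).

Let $W$ be a corner. We discard redundant inequalities from \eqref{eq:W}. Then
$m\geq2$, the forms $\ell_1,\ell_2$ are linearly independent, and for each $j$
there are points at which $\ell_j<0$ while all the other forms are positive.
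Since $\overline W$ contains no line, $\ell_1+\dots+\ell_m$ is positive on
$\overline W\setminus\{O\}$. After a rotation we therefore have, for some $c>0$,
\begin{equation}\label{eq:cone}
x_1\geq c|x|\quad\mbox{on}\quad\overline W.
\end{equation}

Everything follows from two lemmas. The first says that a solution supported in
$\overline W$ vanishes at the vertex two orders faster than its source. It is an
$L^2$ counterpart of \cite[Lemma 2.2]{SS25}, with a different proof.

\begin{lem}\label{lem:growth}
Let $V\in L^\infty(B_R)$ and $n\geq0$. Suppose that $w\in H^2(B_R)$ vanishes
outside $\overline W$ and that $|\Delta w+Vw|\leq C|x|^n$ in $B_R$. Then
\[
\|w\|_{L^2(B_r)}=\mathcal O(r^{n+2+N/2})\quad\mbox{as}\quad r\rightarrow0.
\]
\end{lem}

\begin{proof}
Multiply $w$ by a function in $C_{\mathrm c}^\infty(B_R)$ equal to $1$ on
$B_{R/2}$, and extend $w$ and $V$ by zero. Now $w\in H^2(\R^N)$, and
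$f:=\Delta w+Vw\in L^2(\R^N)$ is supported in $\overline W$ and bounded by
$C|x|^n$ in $B_{R/2}$. By \eqref{eq:cone}, for $\tau\geq1$,
\[
\|e^{-\tau x_1}f\|\leq C\,\bigl\||x|^ne^{-c\tau|x|}\bigr\|+e^{-c\tau R/2}\|f\|
\leq C_1\tau^{-n-N/2}.
\]
Put $g=e^{-\tau x_1}w$, so that
$e^{-\tau x_1}\Delta w=(\Delta+2\tau\partial_1+\tau^2)g$. The symbol of this
operator has imaginary part $2\tau\xi_1$. Hence Plancherel's theorem gives
\begin{equation}\label{eq:carleman}
2\tau\|\partial_1g\|\leq\|e^{-\tau x_1}\Delta w\|
\leq C_1\tau^{-n-N/2}+\|V\|_{L^\infty}\|g\|.
\end{equation}
Since $g=0$ for $x_1<0$, integration in $x_1$ and the Cauchy--Schwarz inequality
give
\begin{equation}\label{eq:poincare}
\|g\|_{L^2(\{x_1<a\})}\leq a\,\|\partial_1g\|\quad\mbox{for all}\quad a>0.
\end{equation}
The choice $a=R$ shows that $\|g\|\leq R\|\partial_1g\|$. For
$\tau\geq R\|V\|_{L^\infty}$ the last term of \eqref{eq:carleman} is thus
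absorbed, and $\|\partial_1g\|\leq C_1\tau^{-n-1-N/2}$. Finally take $\tau=1/r$
and $a=r$. As $|w|\leq e|g|$ in $B_r$, \eqref{eq:poincare} yields
$\|w\|_{L^2(B_r)}\leq eC_1r^{n+2+N/2}$.
\end{proof}

The second lemma says that a field which has met a corner cannot be continued
across it as a nontrivial solution of the free equation.

\begin{lem}\label{lem:local}
Let $q\in L^\infty(B_R)$ equal $1$ outside $\overline W$, and let $q|_{W\cap B_R}$
have a limit $q(O)\neq1$ at $O$. Suppose that $v_1,v_2\in H^2(B_R)$ satisfy
\[
\Delta v_1+k^2v_1=0,\quad\Delta v_2+k^2qv_2=0\quad\mbox{in}\quad B_R,
\qquad v_1=v_2\quad\mbox{in}\quad B_R\setminus\overline W.
\]
Then $v_1\equiv0$.
\end{lem}

\begin{proof}
Suppose that $v_1\not\equiv0$. We reach a contradiction in three steps.

\medskip
{\bf Step 1. Rescaling.}
By analyticity, $v_1=H+\mathcal O(|x|^{n+1})$ for some $n\geq0$ and some
$H\in\PP_n\setminus\{0\}$. Comparing terms of degree $n-2$ in
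$\Delta v_1=-k^2v_1$ shows that $H$ is harmonic. The difference $w=v_1-v_2$
vanishes outside $\overline W$ and solves
\[
\Delta w+k^2qw=k^2(q-1)v_1=\mathcal O(|x|^n).
\]
By Lemma \ref{lem:growth}, the functions $w_r(x):=r^{-n-2}w(rx)$ stay bounded in
$L^2(B_1)$ as $r\rightarrow0$. Moreover, with $\eta:=k^2(q(O)-1)\neq0$,
\begin{equation}\label{eq:scaled}
\Delta w_r=k^2\bigl(q(rx)-1\bigr)\,r^{-n}v_1(rx)-k^2r^2q(rx)\,w_r
\ \longrightarrow\ \eta\,\chi_WH\quad\mbox{in}\quad L^2(B_1).
\end{equation}
Let $U$ be a weak limit in $L^2(B_1)$ of $w_r/\eta$ along a sequence
$r\rightarrow0$. Then, in the sense of distributions,
\begin{equation}\label{eq:limit}
\Delta U=\chi_WH\quad\mbox{in}\quad B_1,\qquad
U=0\quad\mbox{in}\quad B_1\setminus\overline W.
\end{equation}

\medskip
{\bf Step 2. The limit is a polynomial inside the corner.}
Let $j\in\{1,2\}$. The linear map $Q\mapsto\Delta(\ell_j^2Q)$ of $\PP_n$ into
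itself is injective. Indeed, take orthonormal coordinates $(t,y)$ in which
$\ell_j$ is a multiple of $t$. If $Q\neq0$ and $t^sa(y)$, $s\geq2$, is the term
of lowest order in $t$ of $\ell_j^2Q$, then $\Delta(\ell_j^2Q)$ has the nonzero
lowest term $s(s-1)t^{s-2}a(y)$. The map is therefore onto, and there is
$P_j\in\PP_{n+2}$, divisible by $\ell_j^2$, with $\Delta P_j=H$.

Both $P_j$ and $\nabla P_j$ vanish on $\{\ell_j=0\}$, so
$\Delta(\chi_{\{\ell_j>0\}}P_j)=\chi_{\{\ell_j>0\}}H$. On the convex open set
\[
G_j:=\{x\in B_1:\ \ell_i(x)>0\ \mbox{ for all }\ i\neq j\}
\]
we have $\chi_W=\chi_{\{\ell_j>0\}}$. By \eqref{eq:limit}, the function
$U-\chi_{\{\ell_j>0\}}P_j$ is harmonic in $G_j$. It vanishes on the nonempty
open subset where $\ell_j<0$, and hence on all of $G_j$. Thus $P_1=U=P_2$ in
$W\cap B_1$, so $P_1$ and $P_2$ are one polynomial $P$. Since $\ell_1$ and
$\ell_2$ are linearly independent,
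\begin{equation}\label{eq:P}
P=\ell_1^2\ell_2^2\,Q\quad\mbox{with}\quad Q\in\PP_{n-2},\qquad\Delta P=H.
\end{equation}

\medskip
{\bf Step 3. Orthogonality.}
Recall that a harmonic $Y\in\PP_d$ is orthogonal in $L^2(\s^{N-1})$ to $\PP_b$
for every $b<d$. (For $S\in\PP_b$, Green's formula gives
$(b-d)\int_{\s^{N-1}}YS\,ds=\int_{B_1}Y\Delta S\,dx$. By homogeneity the right
side is a multiple of $\int_{\s^{N-1}}Y\Delta S\,ds$, which vanishes by
induction on $b$.)

As $H$ is harmonic, $\Delta(|x|^2H)=(2N+4n)H$. Hence
$Y:=P-|x|^2H/(2N+4n)\in\PP_{n+2}$ is harmonic. On the unit sphere
$P=Y+H/(2N+4n)$, and both terms are orthogonal to $Q\in\PP_{n-2}$. Therefore
\[
0=\int_{\s^{N-1}}P\,\overline Q\,ds=\int_{\s^{N-1}}\ell_1^2\ell_2^2\,|Q|^2\,ds.
\]
This forces $Q=0$, and then $H=0$ by \eqref{eq:P}, a contradiction.
\end{proof}

The theorems follow from Lemma \ref{lem:local} by the usual reduction to a
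vertex, as in \cite{EH15,HSV}.

\begin{proof}[Proof of Theorem \ref{thm:shape}]
By \eqref{eq:far} and Rellich's lemma, $u_1=u_2$ outside a large ball. Every
point $x\in D_1^e\cap D_2^e$ is joined to infinity by a ray in that set. To see
this, choose $\nu_j$ with $\nu_j\cdot(y-x)<0$ for all $y\in\overline{D}_j$, and
leave $x$ in a direction $\omega$ with $\omega\cdot\nu_1=0$ and
$\omega\cdot\nu_2\geq0$. Analyticity now gives $u_1=u_2$ in $D_1^e\cap D_2^e$.

Suppose that $D_1\neq D_2$. Each $\overline D_j$ is the convex hull of its
vertices, so after relabelling some vertex $O$ of $D_2$ lies in $D_1^e$. Take
$O$ as the origin, and take $R$ so small that $B_R\subset D_1^e$ and
$D_2\cap B_R=W\cap B_R$ for a corner $W$. Lemma \ref{lem:local}, applied with
$q=q_2$ and $v_j=u_j$, shows that $u_1=0$ in $B_R$. By analyticity $u_1=0$ in
the connected set $D_1^e$.

Consequently $\uin=-\usc_1$ in $D_1^e$, and $\uin$ satisfies \eqref{eq:rad}.
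Since $\uin$ solves the free equation in all of $\R^N$, Green's formula gives
$\mathrm{Im}\int_{|x|=r}\overline{\uin}\,\partial_r\uin\,ds=0$, whence
\[
\int_{|x|=r}\left(|\partial_r\uin|^2+k^2|\uin|^2\right)ds
=\int_{|x|=r}|\partial_r\uin-ik\uin|^2\,ds\rightarrow0.
\]
Rellich's lemma and analyticity yield $\uin\equiv0$, which is excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corner}]
If $u^\infty\equiv0$, then $\usc$ vanishes outside a ball by Rellich's lemma. By
analyticity it vanishes in each half-space $\{\ell_j<0\}$, that is, outside
$\overline W$. Lemma \ref{lem:local} with $v_1=\uin$ and $v_2=u$ shows that
$\uin$ vanishes near $O$, and so everywhere. This is a contradiction.
\end{proof}

\begin{rem}\label{rem:source}
It is enough that $\uin$ be a nontrivial solution in a connected open set
$\Omega$ containing the closures of the scatterers. This includes point sources.
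The scattered field is then the radiating solution of
$(\Delta+k^2q)\usc=k^2(1-q)\uin$ in $\R^N$. The proof of
Theorem~\ref{thm:corner} is unchanged. In the proof of Theorem \ref{thm:shape}
we take $B_R\subset\Omega$ and obtain $u_1=0$ in $\Omega\setminus\overline D_1$.
This set is connected, because a path in $\Omega$ can be rerouted along the
boundary of a thin convex neighborhood of $\overline D_1$. The function equal to
$\uin$ in $\Omega$ and to $-\usc_1$ in $D_1^e$ is then a radiating solution of
the free equation in $\R^N$, and it vanishes as above.
\end{rem}

\section{Concluding remarks}\label{sec:remarks}

The limit of $q$ at the vertex enters only in \eqref{eq:scaled}. Since $q$ is
bounded, both theorems hold with the same proof if one merely assumes that
\[
\int_{W\cap B_1}|q(r_ix)-q(O)|\,dx\rightarrow0
\]
for some constant $q(O)\neq1$ and some sequence $r_i\rightarrow0$. For plane
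waves and real indices in two dimensions, scattering under a condition of this
type was proved by Diao, Dong, Fei and Liu \cite[Theorem 1.7]{DDFL}, also by
rescaling. The same authors construct polygons with a bounded, uniformly
positive contrast $q-1$ that do not scatter a given plane wave. Some assumption
at the vertices beyond a lower bound on the contrast is therefore necessary.

On the geometric side, Lemma \ref{lem:growth} uses \eqref{eq:cone}, and Step 2
uses two flat faces. Curved faces, nonconvex edges and circular cones are not
treated here; results for them can be found in \cite{PSV,EH18,SS25}.

\end{document}
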